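\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\TR}{TR}
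\DeclareMathOperator{\Tra}{Trace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Pseudodifferential operators as sums of one or two commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed connected manifold of dimension $\geq 2$ we construct two first order differential operators $D_1$, $D_2$ such that a classical pseudodifferential operator of integer order on a given vector bundle has zero noncommutative residue if and only if it equals $[D_1,B_1]+[D_2,B_2]$. The same pair characterizes the canonical trace. There is no smoothing remainder, and one fixed operator never suffices. When both entries may vary, we show that every scalar operator with zero residue is a single commutator, modulo constants and smoothing operators.
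\end{abstract}

\maketitle

\section*{Introduction}
The subject of this paper is the number of commutators needed to represent a classical pseudodifferential operator (\psido) on which the natural trace vanishes.

On integer order \psidos\ over a closed connected manifold of dimension $n\geq2$, the only trace up to a constant is the noncommutative residue of Wodzicki~\cite{Wo1,Wo2} and Guillemin~\cite{Gu1,Gu2}. On \psidos\ of non-integer order, or of regular parity-class, the same role is played by the canonical trace of Kontsevich--Vishik~\cite{KV}; see~\cite{MSS,Pa}. Ponge~\cite{Po} derived all these uniqueness theorems from explicit decompositions into commutators, built chart by chart.

A global decomposition goes back to Wodzicki (see~\cite{Le,LN}). There are fixed first order \psidos\ $A_1,\ldots,A_N$ such that every $P$ with zero residue has the form
\[
P=[A_1,B_1]+\ldots+[A_N,B_N]+R,\qquad R \text{ smoothing}.
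\]
Lesch and Neira Jim\'enez~\cite{LN} showed that the $A_j$ may be given any prescribed real order, and they classified the traces on operators of each given order. In these arguments $N$ grows with the dimension, and the term $R$ costs further commutators. We know of no earlier bound that is independent of $M$.

We prove two results. First, one can take $N=2$ and $R=0$, for every manifold and every vector bundle, with $A_1$ and $A_2$ first order differential operators. The same pair serves for the canonical trace, and $N=1$ is impossible (Theorem~\ref{thm:two}). Second, if $A_1$ is allowed to depend on $P$, then $N=1$ is possible for every scalar operator whose principal symbol is not constant (Theorem~\ref{thm:one}). Thus every scalar operator with zero residue is a single commutator modulo constants and smoothing operators. Whether it is always exactly a single commutator is not settled here.

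The first result is elementary. The iterated commutators of a generic pair of first order operators interpolate any other such operator at two points of $M$, and on Schwartz kernels this is all that is needed. The argument is in the spirit of Lobry's theorem on generic pairs of vector fields~\cite{Lo} and of Gromov's algebraic solution of underdetermined linear systems~\cite[\S2.3.8]{Gr}.

The second result requires solving the nonlinear equation $\{a,b\}=p$ for complex homogeneous functions on $T^*M\setminus0$. The closest earlier work is Zeng's theorem that every vector field on a closed manifold is a single Lie bracket~\cite{Ze}, which covers real symbols that are linear in the fibers. As in that paper, we solve by transport outside a ball and then work inside the ball. The inner step is different. We produce approximate solutions with $a$ under control and $b$ very large. This uses oscillating corrections in the manner of Nash~\cite{Na}, made out of the peaked solutions in H\"ormander's non-solvability construction~\cite{Ho1}. We then remove the error by a real canonical transformation, found by a Nash--Moser argument that does not involve $b$.

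Section~\ref{sec:hom} gathers background on homogeneous functions. The main theorems are stated in Section~\ref{sec:main}, and the first is proved in Section~\ref{sec:two}. Section~\ref{sec:generic} studies generic Hamiltonians, Section~\ref{sec:poisson} solves $\{a,b\}=p$, and Section~\ref{sec:one} completes the proof of the second theorem.

\begin{notation}
Throughout, $M$ is a closed connected manifold of dimension $n\geq 2$ and $\cE$ is a complex vector bundle of rank $r$ over $M$. (For $n=1$ the cosphere bundle is disconnected and there are two independent residues.)
\end{notation}

\section{Homogeneous functions on the cotangent bundle}\label{sec:hom}
Let $Y=T^*M\setminus0$, with Liouville form $\theta$, symplectic form $\omega=d\theta$ and radial field $\cR=\xi\cdot\partial_\xi$. The quotient $S=Y/\R_+$ is a connected contact manifold of dimension $2n-1$. We identify a subset of $S$ with the cone over it. For $k\in\C$ let $\cP^k$ be the space of smooth complex functions on $Y$ that are homogeneous of degree $k$. A complex vector field $V$ has degree $k$ if $[\cR,V]=kV$. We write
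\[
H_fg=\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g .
\]
Divergences refer to $\omega^n$, so that $\dv(gH_f)=H_fg$.

For $g\in\cP^{-n}$ the form $g\,\iota_\cR\omega^n$ descends to $S$, and we denote its integral by $\int_Sg$. It vanishes if $g$ is the divergence of a field of degree $-n$. Hence Hamiltonian fields are antisymmetric for the pairing $\langle f,g\rangle=\int_Sfg$ between $\cP^k$ and $\cP^{-n-k}$. We set
\[
\cQ^k=\cP^k\quad(k\neq-n),\qquad \cQ^{-n}=\Big\{g\in\cP^{-n}:\int_Sg=0\Big\}.
\]
A \emph{domain} is a compact connected subset $K$ of a chart of $S$ that is the closure of an open set with smooth boundary. We let $\cP^k_K$ and $\cQ^k_K$ consist of the functions supported in $K$. These are tame Fr\'echet spaces. Nonlinear differential operators, composition, and inversion of diffeomorphisms are smooth tame maps~\cite[Part~II]{Ha}.

\begin{lemma}\label{lem:div}
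Let $K$ be a domain or $K=S$. Every $g\in\cQ^k_K$ equals $\dv V$ for a field $V$ of degree $k$ supported in $K$, which depends on $g$ in a tame linear way.
\end{lemma}
\begin{proof}
If $k\neq-n$ take $V=(k+n)^{-1}g\cR$. If $k=-n$ write $g\,\iota_\cR\omega^n=d\beta$ with $\beta$ a form on $S$ supported in $K$. For this use Hodge theory if $K=S$, and Bogovski\u{\i}'s operator~\cite[Thm.~III.3.3]{Ga} otherwise. Then define $V$ by $\iota_V\omega^n=-d\log|\xi|\wedge\beta$.
\end{proof}

We shall use the following two known theorems.

\begin{theorem}[Nash--Moser, {\cite[Thm.~III.1.1.3]{Ha}}]\label{thm:NM}
Let $F$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. If the derivative of $F$ has a smooth tame family of right inverses, then $F$ is an open map.
\end{theorem}

\begin{theorem}[Holmgren, Bony]\label{thm:UC}
Let $L$ be an analytic complex vector field on a connected analytic manifold. Assume that $\re L$, $\im L$ and their iterated brackets span every tangent space. Then a distribution solution of $Lf=0$ that vanishes on a non-empty open set vanishes identically.
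\end{theorem}

Indeed, the normals to $\supp f$ are characteristic~\cite[Thm.~8.6.5]{Ho2}. So $\supp f$ is invariant under the flows of $\re L$ and $\im L$ by~\cite{Bo}, and Chow's theorem applies.

\section{The two traces and the main results}\label{sec:main}
Let $\Psi^m=\Psi^m(M,\cE)$ be the space of classical \psidos\ of order $m\in\C$. Let $\Psi^{\Z}$ be the algebra of integer order \psidos\ and $\Psi^{-\infty}$ the ideal of smoothing operators. An operator in $\Psi^\Z$ has \emph{regular parity-class} if its local homogeneous symbols satisfy $p_k(x,-\xi)=(-1)^{k+n+1}p_k(x,\xi)$. These operators form a space $\Psi^\Z_{\rm reg}$.

We refer to~\cite{KV,Po} for the following facts. The noncommutative residue $\Res$ is a trace on $\Psi^\Z$. It vanishes on $\Psi^{-n-1}$, and on $\Psi^{-n}$ it is a nonzero multiple of $\int_S\tr p_{-n}$. The canonical trace $\TR$ is defined on $\Psi^m$ when $m$ is not an integer $\geq-n$, and on $\Psi^\Z_{\rm reg}$. It equals the usual trace when $\re m<-n$. It vanishes on $[D,B]$ when $D$ is a differential operator and $B$ has non-integer order or regular parity-class.

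\begin{theorem}\label{thm:two}
There are first order differential operators $D_1$, $D_2$ on $\cE$, with scalar principal symbols, for which the following holds. Consider the equation
\begin{equation}\label{eq:two}
P=[D_1,B_1]+[D_2,B_2],\qquad P\in\Psi^m .
\end{equation}

1) If $m$ is an integer $\geq-n$, it has a solution $B_1,B_2\in\Psi^m$ if and only if $\Res P=0$.

2) For every other $m\in\C\cup\{-\infty\}$, it has a solution in $\Psi^m$ if and only if $\TR P=0$.

3) If $P\in\Psi^\Z_{\rm reg}$, it has a solution in $\Psi^m\cap\Psi^\Z_{\rm reg}$ if and only if $\TR P=0$.

The number two is optimal: for no $A\in\Psi^\Z$ does $[A,\Psi^\Z]+\Psi^{-\infty}$ contain all operators with zero residue.
\end{theorem}

Part 1) applies to every $P\in\Psi^\Z$, with $m$ replaced by $\max(m,-n)$. Since $[D_j,\Psi^k]\subset\Psi^k$, the order of the $B_j$ cannot be taken below that of $P$.

\begin{theorem}\label{thm:one}
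Let $P\in\Psi^m(M)$, $m\in\C$, be a scalar operator whose symbol of degree $m$ is not a constant function. If $m\in\Z$, assume that $\Res P=0$. Then
\[
P=[A,B]+R,
\]
with $A\in\Psi^1(M)$ elliptic, $B\in\Psi^m(M)$ and $R$ smoothing.
\end{theorem}

\section{Sums of two commutators}\label{sec:two}
Fix a connection $\nabla$ on $\cE$ and a positive density on $M$. Let $\fd$ be the real Lie algebra of operators $\nabla_X+V$, where $X$ is a real vector field and $V\in C^\infty(M,\End\cE)$. It is the space of sections of the real bundle $\cF=TM\oplus\End\cE$.

\begin{lemma}\label{lem:pair}
There are $D_1,D_2\in\fd$ and a finite dimensional subspace $W$ of the Lie algebra they generate such that $W\to J^2_x\cF\oplus J^2_y\cF$ is onto whenever $x\neq y$.
\end{lemma}
\begin{proof}
Let $\nu$ be the dimension of the target, and set $l=\nu+2n$. Let $D=\nabla_X+V$, where $X$ vanishes neither at $x$ nor at $y$. Near each of these points there are coordinates and a frame of $\cF$ in which $\ad_D=\partial_{x_1}$. Hence the $2$-jets at $x$ and $y$ of the sections $\ad_D^{3k}D'$, $1\leq k\leq l$, can be prescribed arbitrarily by choosing the jets of $D'\in\fd$. The $l$-tuples that do not span form a finite union of submanifolds of codimension $\geq2n+1$. By multijet transversality~\cite[Thm.~II.4.13]{GG}, for a residual set of pairs $(D,D')$ these jets span at all $x\neq y$ at which $X$ does not vanish.

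Choose $(D_1,D_2)$ so that the three pairs $(D_1+tD_2,D_2)$, $t=0,1,2$, lie in this residual set. We also require that the vector fields $X_1$, $X_2$ of $D_1$, $D_2$ have no common zero, which is generic. At a given point $X_1+tX_2$ vanishes for at most one $t$. So for any $x\neq y$ one of the three pairs applies, and we let $W$ be spanned by the $3l$ commutators involved.
\end{proof}

We fix such a pair. Let $\cC$ be one of the spaces $\Psi^m$, $\Psi^{-\infty}$, $\Psi^m\cap\Psi^\Z_{\rm reg}$, and set
\[
\cC'=[D_1,\cC]+[D_2,\cC].
\]
The space $\cC$ is stable under $\ad\fd$. It is also stable under multiplication of Schwartz kernels by functions in $C^\infty(M\times M)$.

\begin{proposition}\label{prop:all}
We have $[D,\cC]\subset\cC'$ for every $D\in\fd$.
\end{proposition}
\begin{proof}
By the Jacobi identity the operators $D$ with this property form a Lie subalgebra. So it contains a basis $W_1,\ldots,W_q$ of $W$.

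Let $D\in\fd$. We claim that there are $c_i\in C^\infty(M\times M)$ such that, for each $(x,y)$, the section $G=D-\sum c_i(x,y)W_i$ of $\cF$ satisfies
\begin{equation}\label{eq:interp}
j^1_xG=0,\qquad G(y)=0 .
\end{equation}
These conditions are affine in $c$, so by a partition of unity it is enough to solve them locally. Off the diagonal they form a surjective linear system by Lemma~\ref{lem:pair}. Near the diagonal we work in a convex chart and impose instead
\[
j^1_xG=0,\qquad\int_0^1(1-t)\,d^2G(x+t(y-x))\,dt=0 .
\]
This system is smooth in $(x,y)$, it is surjective when $x=y$, and it implies~\eqref{eq:interp} by Taylor's formula. The claim follows.

On Schwartz kernels $\ad_D$ acts as $\Lambda_D=D_x-D^t_y$, and the transpose of this operator is $\Lambda_D^t=D^t_x-D_y$. By~\eqref{eq:interp} the coefficients of $G^t$ vanish at $x$ and those of $G$ vanish at $y$. Thus $\Lambda_D^t=\sum c_i\Lambda_{W_i}^t$, that is, $\Lambda_D=\sum\Lambda_{W_i}\circ c_i$. If $B\in\cC$ has kernel $k$, we get $[D,B]=\sum[W_i,B_i]\in\cC'$, where $B_i\in\cC$ has kernel $c_ik$.
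\end{proof}

We shall use the following identity for $r\times r$ matrices $q$, where the $e_{ij}$ are the matrix units:
\begin{equation}\label{eq:matrix}
(\tr q)\,{\rm id}-rq=\sum_{i,j}[e_{ij},qe_{ji}].
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $R\in\Psi^{-\infty}$. Then $R\in(\Psi^{-n})'$. If $\Tra R=0$, then $R\in(\Psi^{-\infty})'$.
\end{lemma}
\begin{proof}
Suppose that $\Tra R=0$. For a smoothing operator $T$ let $\delta T$ be the restriction of its kernel to the diagonal. We have $\delta[V,T]=[V,\delta T]$. If $\delta T=f\,{\rm id}$, we also have $\delta[\nabla_X,T]=\dv(fX)\,{\rm id}$. The function $\tr\delta R$ has integral zero, so it is a divergence on $M$. By~\eqref{eq:matrix} and a partition of unity, we may therefore subtract from $R$ a sum of elements of $[\fd,\Psi^{-\infty}]$ and assume that $\delta R=0$.

Let $(f_j)$ be an embedding of $M$ in a Euclidean space. A smooth kernel vanishing on the diagonal has the form $\sum(f_j(x)-f_j(y))k_j(x,y)$ with $k_j$ smooth. Thus $R=\sum[f_j,T_j]$ with $T_j$ smoothing, and Proposition~\ref{prop:all} applies.

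It remains to find one smoothing operator with nonzero trace in $(\Psi^{-n})'$. As in~\cite{Po} we use a logarithmic kernel. In a trivializing chart let $B\in\Psi^{-n}$ have kernel $k=\chi(x)\chi_1(y)\log|x-y|$. Here $\chi$ and $\chi_1$ are cut-off functions, $\int\chi\neq0$, and $\chi_1=1$ near $\supp\chi$. The operator
\[
\Big[\sum x_j\partial_j,B\Big]-\sum[\partial_j,x_jB]
\]
lies in $(\Psi^{-n})'$, since the vector fields can be cut off far from the supports. Its kernel is $(y-x)\cdot\partial_yk$. This is smooth and equals $\chi(x)$ on the diagonal.
\end{proof}

\begin{lemma}\label{lem:formal}
Let $P\in\cC$. If $\cC=\Psi^m$ with $m\in\Z$, assume that $\Res P=0$. Then $P\in\cC'+\Psi^{-\infty}$.
\end{lemma}
\begin{proof}
Let $Q\in\Psi^k$ have principal symbol $q$ with $\tr q\in\cQ^k$. Choose vector fields $X_i$ on $M$ such that the Hamiltonian fields of the functions $f_i=\langle\xi,X_i\rangle$ span $TY$. By Lemma~\ref{lem:div} we have $\tr q=\sum\dv(h_iH_{f_i})=\sum H_{f_i}h_i$ with $h_i\in\cP^k$. Now $H_{f_i}h_i$ is the principal symbol of $[\nabla_{X_i},B]$ when $B$ has principal symbol $h_i\,{\rm id}$. By~\eqref{eq:matrix} the traceless part of $q$ is the principal symbol of a sum of terms $[V,B]$. Proposition~\ref{prop:all} now gives $Q\in(\Psi^k)'+\Psi^{k-1}$.

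If $Q$ has regular parity-class, then $\tr q\in\cQ^k$ automatically. In that case the symbols above may be replaced by their components of the required parity, because $H_{f_i}$ commutes with $\xi\mapsto-\xi$.

We apply this for $k=m,m-1,\ldots$ to the successive remainders of $P$, and we sum the operators $B_1$ and $B_2$ asymptotically. If the degree $k=-n$ occurs, the condition $\tr q\in\cQ^{-n}$ holds because the remainder has zero residue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The conditions are necessary by the facts recalled in Section~\ref{sec:main}. For an integer $m<-n$, note that $B\mapsto\Tra[D_j,B]$ is continuous for the symbol topology of order $m+\frac12$, in which each $B\in\Psi^m$ is a limit of smoothing operators.

Conversely, Lemma~\ref{lem:formal} gives $P=R \bmod\cC'$ with $R$ smoothing. In case 1) we have $R\in(\Psi^{-n})'\subset\cC'$ by Lemma~\ref{lem:smooth}. In cases 2) and 3) we have $\Tra R=\TR P=0$, so $R\in(\Psi^{-\infty})'\subset\cC'$.

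Finally, suppose that $[A,\Psi^\Z]+\Psi^{-\infty}$ contains $\ker\Res$. As $\Res(A[A,B])=0$, the form $P\mapsto\Res(AP)$ vanishes on $\ker\Res$, so it equals $c\Res$ for some $c\in\C$. If $A-c$ had a nonzero principal symbol $q$ of degree $k$, an operator $P$ with principal symbol $q^*|\xi|^{-n-2k}$ would give $\Res((A-c)P)\neq0$. So $A-c$ is smoothing. Then every operator with zero residue is smoothing, which is false.
\end{proof}

In particular, the uniqueness theorems hold under a much weaker hypothesis.

\begin{corollary}
A linear form on $\Psi^\Z$ that is invariant under $\ad_{D_1}$ and $\ad_{D_2}$ is a multiple of $\Res$. Such a form on $\Psi^m$, $m\notin\Z$, or on $\Psi^\Z_{\rm reg}$, is a multiple of $\TR$.
\end{corollary}

\section{Generic Hamiltonians}\label{sec:generic}
From now on all operators are scalar. Fix a non-constant $p\in\cP^m$ and set $\sigma=-n-m$. If $dp=c\,\theta$ on an open set, then $c\,\theta\wedge\omega=0$ there, and so $c=0$ because $n\geq2$. Hence $H_p$ is nowhere proportional to $\cR$ on some non-empty open set $U\subset S$. We take $U$ inside a coordinate chart of the form $\{\xi_n>0\}$.

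The letter $a$ will denote a function $|\xi|e^\phi$ with $\phi\in\cP^0$, so that the powers $a^\tau$ are defined. The field $H_a$ acts on every $\cP^\tau$, and it induces a nowhere vanishing complex vector field on $S$.

We regard $\cP^\tau$ as the space of sections of a line bundle over $S$. Let $J^d_y$ be the space of $d$-jets of these sections at $y$, taken modulo constants when $\tau=0$. Let $\cD:\cP^\tau\to\cP^{\tau'}$ be a differential operator of order $\leq d$, annihilating the constants when $\tau=0$. The operators $\ad_{H_a}^k\cD$ have the same properties.

\begin{definition}
We say that $a$ is $\cD$-regular at $y$ if the system
\begin{equation}\label{eq:reg}
j_y^{d-1}(H_aw)=0,\qquad(\ad_{H_a}^k\cD)w(y)=0\quad(k\geq0)
\end{equation}
has no nonzero solution $w\in J^d_y$.
\end{definition}

We need three instances. Set $Z_k=\ad_{H_a}^kH_p$. The $2n+1$ vector fields $H_a,Z_0,\ldots,Z_{2n-1}$ satisfy Cramer's relation
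\begin{equation}\label{eq:cramer}
cH_a+\sum_{k=0}^{2n-1}c_kZ_k=0,\qquad c_{2n-1}=\omega^n(H_a,Z_0,\ldots,Z_{2n-2}),
\end{equation}
whose coefficients are the signed minors. The conditions on the pair $(a,p)$ are:
\begin{itemize}
\item[(G1)] regularity for $\cD=H_p$, $\tau=d=1$;
\item[(G2)] regularity for $\cD=H_{\bar a}$, $\tau=d=1$;
\item[(G3)] regularity for $\cD=\sum_{k=0}^{2n-1}\bar c_kH_{\bar a}^kH_p$, $\tau=\sigma$, $d=2n$.
\end{itemize}
Condition (G1) says that $H_a$ and the $Z_k$ span the complexified tangent space of $Y$. Condition (G2) says the same of $H_a$ and the fields $\ad_{H_a}^kH_{\bar a}$. Finitely many equations in~\eqref{eq:reg} always suffice, so the three conditions are open in $(y,a,p)$.

In the next lemma all objects are formal power series at $y$.

\begin{lemma}\label{lem:extension}
Assume that the principal symbol of order $d$ of $\cD$ is a nonzero series. Let $w\in J^d_y$ be nonzero, and let $N>d$. Then there is $a'$ with the same $N$-jet as $a$ for which $w$ does not solve~\eqref{eq:reg}.
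\end{lemma}
\begin{proof}
Suppose not. By the formal Darboux theorem for the contact form $\theta/a$, there are complex formal coordinates $(s,z)\in\C\times\C^{2n-2}$ in which $H_a=\partial_s$ and
\[
H_{a\gamma}(a^\tau f)=a^\tau\big(X_\gamma f-\tau(\partial_s\gamma)f\big).
\]
Here $X_\gamma$ is the contact field of $\gamma(s,z)$ for the standard Heisenberg form. When $\gamma$ and $f$ depend only on $z$, $X_\gamma f$ is their standard Poisson bracket $\{\gamma,f\}_z$. Let $\fm$ be the maximal ideal. The first equation in~\eqref{eq:reg} lets us represent $w$ by $a^\tau f(z)$, with $f$ a polynomial of degree $\leq d$.

Let $\gamma_1,\ldots,\gamma_j$ be divisible by $s^{N+2}$ and put $\Theta=e^{t_1H_{a\gamma_1}}\cdots e^{t_jH_{a\gamma_j}}$. This automorphism preserves Poisson brackets and $N$-jets. Our assumption for $a'=\Theta a$ says that $H_{a'}^k\cD\Theta w(y)=0$ for all $k$. Equivalently, $\Theta^{-1}\cD\Theta w$ vanishes on the formal curve $z=0$. Taking the coefficient of $t_1\cdots t_j$ we get
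\[
[H_{a\gamma_j},\ldots[H_{a\gamma_1},\cD]\ldots]\,w\,\big|_{z=0}=0 .
\]
The left side is a differential operator in each $\gamma_i$, with coefficients in the integral domain $\C[[s]]$. It vanishes on all multiples of $s^{N+2}$, so it vanishes for all $\gamma_i$.

Let $\mathcal M$ be the span of $\cD$ and of all these iterated commutators. Let $\mathcal W\subset J^d_y$ consist of the jets that are annihilated at $y$ by every element of $\mathcal M$. Then $w\in\mathcal W$. If $\gamma\in\fm^2$, then $X_\gamma$ vanishes at $y$, so $H_{a\gamma}$ acts on $J^d_y$ and preserves $\mathcal W$. We drop the factor $a^\tau$ and claim that $\mathcal W\supset\fm^d/\fm^{d+1}$.

Suppose first that $f$ is not constant, and let $f_k$ be its lowest non-constant homogeneous part. Take $\gamma=\ell^{d-k+2}$, where $\ell(z)$ is a linear form with $\{\ell,f_k\}_z\neq0$. If $f$ is constant, then $\tau\neq0$ and we take $\gamma=s\ell^d$ with $\ell\neq0$. In both cases $H_{a\gamma}w$ is a nonzero homogeneous polynomial of degree $d$ in $z$. Quadratic $\gamma(z)$ act irreducibly on these polynomials, so $\mathcal W$ contains them all. For $\gamma=s\ell(z)$ the linear part of $X_\gamma$ is $s\{\ell,\cdot\}_z$. Applying such fields repeatedly proves the claim.

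Thus the principal symbol of every element of $\mathcal M$ vanishes at $y$. The fields $X_\gamma$ span the tangent space, and $\mathcal M$ is stable under $\ad H_{a\gamma}$. So all derivatives of the principal symbol of $\cD$ vanish at $y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
After shrinking $U$, there is an integer $N$ with the following property. Let $C\subset U$ be compact, and let $(a_t)$ be a smooth finite dimensional family such that $t\mapsto j^N_ya_t$ is a submersion for every $y\in C$. Then $(a_t,p)$ satisfies {\rm(G1)--(G3)} on $C$ for almost every $t$. For a real family that is submersive onto the real jets, the same holds for {\rm(G1)}.
\end{lemma}
\begin{proof}
We use Tougeron's criterion for infinite codimension~\cite{To}. Fix $y\in U$ and one of the three conditions. Replace $\bar a$ by an independent variable $\tilde a$. The equations~\eqref{eq:reg} are then polynomial in the jets of $a$, $\tilde a$, $p$, $\bar p$. Let $\Gamma_N$ be the algebraic set of triples $(j^Na,j^N\tilde a,w)$, with $a(y)\tilde a(y)\neq0$ and $w\neq0$, that satisfy those equations which involve only $N$-jets.

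Suppose that every point of every $\Gamma_N$ has a prolongation outside some $\Gamma_{N'}$. The preimage of an irreducible component of $\Gamma_N$ in a higher jet space is irreducible, and it is then not contained in $\Gamma_{N'}$ for large $N'$. So the codimension of $\Gamma_N$ tends to infinity.

For (G1) and (G2) such a prolongation is given by Lemma~\ref{lem:extension}. For (G3) we first prolong $\tilde a$ so that $(\tilde a,\bar p)$ satisfies (G1). Then the series $\tilde c_{2n-1}$ attached to $(\tilde a,\bar p)$ by~\eqref{eq:cramer} is nonzero. Indeed, otherwise some $\tilde Z_k$ with $k\leq2n-2$ would be a combination of $H_{\tilde a},\tilde Z_0,\ldots,\tilde Z_{k-1}$ over the field of fractions. The same would hold for all the later $\tilde Z_j$, contradicting (G1). Hence $\cD$ has a nonzero principal symbol of order $2n$, and Lemma~\ref{lem:extension} applies.

We now forget $w$ and restrict to the real form $\tilde a=\bar a$, or to real jets in the last assertion. We obtain sets $\Sigma_N(y)$ of $N$-jets, of real codimension tending to infinity, outside which the conditions hold. They are the fibers over $(y,j^N_yp)$ of a semialgebraic set. The set of $y$ for which the codimension is $\geq2n$ is the preimage of a semialgebraic set under a smooth map, so it is an $F_\sigma$. By Baire's theorem it has an interior point for some $N$. We shrink $U$ into that interior.

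By semialgebraic cell decomposition~\cite{BCR}, the union of the fibers of codimension $\geq2n$ is covered by countably many smooth submanifolds, each defined by $2n$ equations that are independent in the variables $j^Na$. So the pairs $(t,y)$ with $y\in C$ and $j^N_ya_t\in\Sigma_N(y)$ lie in countably many submanifolds of codimension $2n>\dim S$. Their projection to the $t$-space has measure zero.
\end{proof}

The purpose of (G3) is to obtain a \emph{real} unknown in the next lemma.

\begin{lemma}\label{lem:inverse}
Let $K\subset U$ be a domain and consider the equation
\[
H_av+H_pu=g,\qquad g\in\cQ^k_K,\quad v\in\cP^k_K,\quad u\in\cP^{k-m+1}_K .
\]

1) If {\rm(G1)} holds on $K$, it is solvable for every $k$.

2) If {\rm(G3)} holds on $K$ and $k=m$, it is solvable with $u$ real.

In both cases the solution can be chosen linear in $g$, and smooth tame in $(a,p,g)$ when $(a,p)$ varies in a neighborhood of the given pair.
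\end{lemma}
\begin{proof}
Write $g=\dv V$ as in Lemma~\ref{lem:div}.

1) We have $V=hH_a+\sum h_jZ_j$, with coefficients obtained from a right inverse of a surjective matrix. Then $g=H_ah+\sum Z_jh_j$. It remains to expand each $Z_j$ into words in $H_a$ and $H_p$.

2) Let $w\in\cP^\sigma$ and $f=H_pw\in\cP^{-n-1}$. Relation~\eqref{eq:cramer} gives $\sum c_kH_a^kf=\mathcal GH_aw$ for some differential operator $\mathcal G$. Conjugating, we get
\[
\cD w=2\sum\bar c_kH_{\bar a}^k(\re f)-\overline{\mathcal GH_aw}.
\]
Hence all the left sides of~\eqref{eq:reg} are real-linear differential expressions in $H_aw$ and $\re H_pw$. Let $X_1,\ldots,X_{2n}$ be a frame of $TY$ of degree $0$ over $K$. Each $X_iw(y)$ is a linear form on $J^d_y$. So a left inverse of the injective system~\eqref{eq:reg} gives identities
\[
X_iw=\mathcal S_i(H_aw)+\mathcal T_i(\re H_pw)\quad\text{on }K ,
\]
where $\mathcal S_i$ and $\mathcal T_i$ are real-linear differential operators. Write $V=\sum h_iX_i$ and transpose with respect to $\re\langle\cdot,\cdot\rangle$. This yields $g=H_av+H_pu$ with $v=\sum\mathcal S_i^th_i$ and $u=\sum\mathcal T_i^th_i$. The function $u$ is real, because $\mathcal T_i$ is defined on real functions.

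For the one-sided inverses of a matrix $T$ we use $T^*(TT^*)^{-1}$ and $(T^*T)^{-1}T^*$. All coefficients are then smooth functions of a finite jet of $(a,p)$, which gives tameness.
\end{proof}

\section{Single Poisson brackets}\label{sec:poisson}
This section is devoted to the following result.

\begin{proposition}\label{prop:poisson}
Let $p\in\cQ^m$ be non-constant. There are a nowhere vanishing $a\in\cP^1$ and $b\in\cP^m$ such that $\{a,b\}=p$. Moreover, they can be chosen so that, for every $k$, the map
\[
\Lambda_{a,b}:\cP^{k-m+1}\times\cP^k\to\cQ^k,\qquad(\alpha,\beta)\mapsto\{\alpha,b\}+\{a,\beta\},
\]
is onto.
\end{proposition}

Lemma~\ref{lem:inverse} is related to $\Lambda_{a,b}$ by the Jacobi identity:
\begin{equation}\label{eq:jacobi}
H_av+H_{\{a,b\}}u=\Lambda_{a,b}\big(\{a,u\},\,v+\{b,u\}\big).
\end{equation}
Let $U$ and $N$ be as in Lemma~\ref{lem:generic}. We fix concentric open coordinate balls $\Omega_t\Subset U$, $0<t\leq5$, with radii proportional to $t$.

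\begin{lemma}\label{lem:flow}
There is a positive $a_0\in\cP^1$ such that $(a_0,p)$ satisfies {\rm(G1)} on $\overline\Omega_5$ and, for every $k$, each $g\in\cP^k$ agrees with an element of $H_{a_0}\cP^k$ outside a compact subset of $\Omega_1$.
\end{lemma}
\begin{proof}
The field $H_{|\xi|}$ induces a Reeb flow on $S$. Cover $S$ by finitely many compact boxes $I\times Q$ lying in Darboux charts $(s,z)$, in which the Reeb field is $\partial_s$. By a \emph{disc} we mean a Heisenberg translate of $\{s=0,\ |z|\leq\delta\}$ in one of these charts. It is transverse to the flow, has diameter $O(\delta)$, and lies over a ball of radius $\delta$. The Heisenberg dilations about its center shrink it within itself.

We first find finitely many disjoint discs that together meet every orbit, by the usual construction of cross-sections (compare~\cite{BW}). We treat the boxes in turn. Each segment $I\times\{z\}$ meets the discs already chosen in a finite set. So $Q$ is covered by finitely many open sets $V_i$ for which there are disjoint closed intervals $I_i\subset I$ with $I_i\times\overline V_i$ missing those discs. Cover $Q$ by $\delta$-balls centered on a lattice, and assign each to a $V_i$ containing it. Color the balls, with a number of colors independent of $\delta$, so that balls of the same color are disjoint. Give each pair $(i,\text{color})$ its own height in the interior of $I_i$, and place over each ball the disc centered at that height. For small $\delta$ all the discs are disjoint.

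Contactomorphisms isotopic to the identity act transitively on $l$-tuples of distinct points~\cite{Boo}. So one of them moves all the centers into $\Omega_1$. If we first shrink the discs by cut-off dilations with disjoint supports, it moves the whole discs into $\Omega_1$. Transporting $|\xi|$ by the composite map gives a positive $a_0\in\cP^1$, all of whose orbits meet $\Omega_1$. By compactness this property is open, so by Lemma~\ref{lem:generic} we may also arrange (G1) on $\overline\Omega_5$.

Let $\varphi_t$ be the flow of $H_{a_0}$. If $g$ has small support, then $g\circ\varphi_T$ is supported in $\Omega_1$ for some $T$, and
\[
g-g\circ\varphi_T=-H_{a_0}\int_0^Tg\circ\varphi_t\,dt .
\]
A partition of unity completes the proof.
\end{proof}

\begin{lemma}\label{lem:prep}
There are $a$ and $b\in\cP^m$ such that:

(i) $a-a_0$ is supported in $\overline\Omega_5$;

(ii) $(a,p)$ satisfies {\rm(G1)} on $\overline\Omega_5$, and {\rm(G2)} and {\rm(G3)} on $\overline\Omega_4$;

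(iii) $g=p-\{a,b\}$ is supported in $\overline\Omega_3$, and $\langle g,a^\sigma\rangle=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flow} there is $b_0$ with $\{a_0,b_0\}=p$ on the complement of $\Omega_1$. Set $K=\overline\Omega_5\setminus\Omega_1$ and $C=\overline\Omega_4\setminus\Omega_2$. We first make $a_0$ generic on $C$ without changing the bracket.

Let $y\in C$. Every complex $N$-jet at $y$ is the jet of $\alpha$ for some $(\alpha,\beta)\in\ker\Lambda_{a_0,b_0}$ supported in $K$. To see this, choose $\alpha\in\cP^1_K$ with that jet. Solve for $\beta$ near $y$ by integrating along the real field $H_{a_0}$, and cut $\beta$ off. The error is supported in $K$ minus a small ball around $y$. It is removed by Lemma~\ref{lem:inverse} and~\eqref{eq:jacobi}, applied on that domain. By compactness there are elements $\zeta_1,\ldots,\zeta_l$ of the kernel, supported in $K$, whose first components span the $N$-jets over $\R$ at every point of $C$.

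For $\eta\in C^\infty(\mathbb T^l,\cP^1_K\times\cP^m_K)$ and $t\in\mathbb T^l$ put $(\alpha_t,\beta_t)=\sum(\sin t_i)\zeta_i+\eta(t)$. Define
\[
F(\epsilon,\eta)=\big(\epsilon,\ \Lambda_{a_0,b_0}(\alpha_t,\beta_t)+\epsilon\{\alpha_t,\beta_t\}\big)\in\R\times C^\infty(\mathbb T^l,\cQ^m_K).
\]
Then $F(0,0)=0$. The $\eta$-derivative of the second component is $\Lambda_{a_t,b_t}$, where $(a_t,b_t)=(a_0,b_0)+\epsilon(\alpha_t,\beta_t)$. Near $(\epsilon,\eta)=(0,0)$ the pair $(a_t,\{a_t,b_t\})$ is close to $(a_0,p)$ on $K$. So Lemma~\ref{lem:inverse} and~\eqref{eq:jacobi} provide a smooth tame family of right inverses. By Theorem~\ref{thm:NM} there are arbitrarily small $\epsilon\neq0$ and $\eta$ with $F(\epsilon,\eta)=(\epsilon,0)$. This means that $\{a_t,b_t\}=\{a_0,b_0\}$ for all $t$.

Since $\eta$ is small, $t\mapsto j^N_ya_t$ is a submersion near $t=0$ for all $y\in C$. By Lemma~\ref{lem:generic} some member $(a,b)$ of the family satisfies (G1)--(G3) on $C$. Since $\epsilon$ is small, (G1) still holds on $\overline\Omega_5$.

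From now on we keep $b$ and change $a$ only in $\overline\Omega_3$, so that $g$ stays supported there. As $H_aa^\sigma=0$, we have $\langle g,a^\sigma\rangle=\mu(a)$, where $\mu(a)=\langle p,a^\sigma\rangle$. If $\sigma=0$ this vanishes, because $p\in\cQ^{-n}$.

Suppose that $\sigma\neq0$. Choose $\chi_1,\chi_2\in\cP^0$ with disjoint supports in $\Omega_1$ and $\langle p,\chi_ja^\sigma\rangle\neq0$. Then
\[
\mu(ae^{t_1\chi_1+t_2\chi_2})=\mu_1(t_1)+\mu_2(t_2),
\]
where $\mu_1$ and $\mu_2$ are non-constant entire functions. By Picard's theorem this sum has a zero. So we may assume that $\mu(a)=0$.

Finally, take a finite dimensional family through $a$, with perturbations supported in $\overline\Omega_3$, that is submersive on $N$-jets over $\overline\Omega_2$. If $\sigma\neq0$, we keep $\mu=0$ along the family by the implicit function theorem, using a further factor $e^{t\chi}$ with $\supp\chi\subset\Omega_3\setminus\overline\Omega_2$ and $\langle p,\chi a^\sigma\rangle\neq0$. By Lemma~\ref{lem:generic} there are members arbitrarily close to $a$ that satisfy (G1)--(G3) on $\overline\Omega_2$. The conditions already obtained outside $\Omega_2$ persist by openness.
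\end{proof}

The next lemma gives approximate solutions. It provides no bound on $\beta_l$.

\begin{lemma}\label{lem:approx}
Let $\Omega\subset U$ be a ball on which $a$ is analytic and satisfies {\rm(G2)}. Let $b,g\in\cP^m$, with $g$ compactly supported in $\Omega$ and $\langle g,a^\sigma\rangle=0$. Then there are $\alpha_l\in\cP^1$ and $\beta_l\in\cP^m$, compactly supported in $\Omega$, such that in the $C^\infty$ topology
\[
\alpha_l\to0,\qquad\{a+\alpha_l,b+\beta_l\}\to\{a,b\}+g .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: peaked first integrals.} Let $L$ be the field induced by $H_a$ on $\Omega$. By (G2), Theorem~\ref{thm:UC} applies to $L$ on every connected open subset. Moreover $L$, $\bar L$, $[L,\bar L]$ are independent on some open set. Otherwise $L$ and $\bar L$ would span an involutive distribution of rank $\leq2$ somewhere, whereas $\dim S\geq3$. Inside that open set take a connected open set $O$ carrying analytic solutions $z_1,\ldots,z_\nu$ of $Lz=0$ with independent differentials, where $\nu=2n-2$.

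For each $y\in O$ there is a polynomial $\psi$ in $z$ such that $\im\psi$ has a strict local minimum at $y$. Indeed, after an affine change we have $z(y)=0$, and $dz_2,\ldots,dz_\nu$ are real at $y$. Then $z_1$ and $t_k=\re z_k$, $k\geq2$, are coordinates near $y$. Subtracting a quadratic polynomial in $z$ from each $z_k$, we arrange that $\im z_k=\kappa_k|z_1|^2+O(3)$ for $k\geq2$. Some $\kappa_j$ is nonzero, because $[L,\bar L]$ is independent of $L$ and $\bar L$. Then $\psi=\kappa_jz_j+i\sum_{k\geq2}z_k^2$ satisfies $\im\psi=\kappa_j^2|z_1|^2+|t|^2+O(3)$.

Apply this at $\nu$ distinct points of $O$, and subtract small imaginary constants. We get polynomials $\psi_j$ in $z$, small balls $O_j$, and cut-off functions $\chi_j$ with disjoint supports in $O$, such that
\begin{equation}\label{eq:peak}
\chi_j=1\text{ near }\overline O_j,\qquad\im\psi_j<0\text{ on }\overline O_j,\qquad\im\psi_j>0\text{ on }\supp d\chi_j .
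\end{equation}
These properties survive if we replace $\psi_j$ by $\psi_j+tz_j$ with $t$ small. At a given point, the Jacobian of the new functions with respect to $z$ is a monic polynomial in $t$. So we may assume that $d\psi_1,\ldots,d\psi_\nu$ are independent at some point $y_0\in O$.

\emph{Step 2: a dense subspace.} Consider the functions
\begin{equation}\label{eq:dense}
H_av+\sum_{j=1}^\nu H_{\psi_j}h_j ,
\end{equation}
where $v\in\cP^m$ has compact support in $\Omega$ and $h_j\in\cP^{m+1}$ has compact support in $O_j$. A continuous linear form annihilating them is given by pairing with $a^\sigma f$, for a distribution $f$ on $\Omega$. Since $\{a,\psi_j\}=0$, we have $Lf=0$ on $\Omega$ and $H_{\psi_j}f=0$ on $O_j$.

The field $aH_{\psi_j}$ has degree $0$ and commutes with $H_a$. So $aH_{\psi_j}f$ is a solution of $L$ on $O$, and by Theorem~\ref{thm:UC} it vanishes on all of $O$. Near $y_0$ the fields $H_a,H_{\psi_1},\ldots,H_{\psi_\nu}$ span $\ker da$, which is complementary to $\cR$. Hence $f$ is constant near $y_0$, and therefore on $\Omega$, again by Theorem~\ref{thm:UC}. By the Hahn--Banach theorem, $g$ is a limit of functions~\eqref{eq:dense}. By a diagonal argument we may assume that $g$ is itself of this form.

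\emph{Step 3: oscillating corrections.} For $\lambda\to+\infty$ set
\[
q_j=\chi_j\,a^me^{i\lambda\psi_j},\qquad e_j=\frac i\lambda\,h_j\,a^{-m}e^{-i\lambda\psi_j}.
\]
By~\eqref{eq:peak}, the functions $e_j$ and $\{a,q_j\}=a^me^{i\lambda\psi_j}\{a,\chi_j\}$ tend to $0$ exponentially fast, together with all their derivatives. We have $\{e_j,q_k\}=0$ for $j\neq k$, and
\[
\{e_j,q_j\}=\frac i\lambda\,a^{-m}e^{-i\lambda\psi_j}\{h_j,a^me^{i\lambda\psi_j}\}=H_{\psi_j}h_j+\frac{im}{\lambda a}\{h_j,a\}.
\]
Thus $\alpha=\sum e_j$ and $\beta=v+\sum q_j$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Let $a$, $b$, $g$ be as in Lemma~\ref{lem:prep}, and now set $K=\overline\Omega_4$. For a small real $u\in\cP^1_K$ the maps
\[
\kappa_u(x,\xi)=(x+\partial_\xi u,\xi),\qquad\kappa_u'(x,\xi)=(x,\xi+\partial_xu)
\]
are diffeomorphisms of $Y$ that equal the identity outside $K$. The map $\Phi_u=\kappa'_u\circ\kappa_u^{-1}$ is the homogeneous canonical transformation with generating function $x\cdot\xi+u$. By the Hamilton--Jacobi equation, the derivative of $u\mapsto p\circ\Phi_u$ is $\dot u\mapsto H_{p\circ\Phi_u}(\dot u\circ\kappa_u^{-1})$. For $a'\in a+\cP^1_K$ and $v\in\cP^m_K$ define
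\[
F(a',u,v)=\big(a',\ p\circ\Phi_u-p+H_{a'}v\big)\in(a+\cP^1_K)\times\cQ^m_K .
\]
This is a smooth tame map. Near $(a,0,0)$ its derivative has a smooth tame family of right inverses, by part 2) of Lemma~\ref{lem:inverse} applied to $(a',p\circ\Phi_u)$. By Theorem~\ref{thm:NM}, if $a'$ is close to $a$ and $e\in\cQ^m_K$ is small, there are small $u$ and $v$ with
\begin{equation}\label{eq:final}
p\circ\Phi_u-p+H_{a'}v=e .
\end{equation}
The smallness required here depends only on $(a,p)$.

Choose $a_1\in a+\cP^1_K$ close to $a$ and analytic on $\Omega_{7/2}$. Choose $g_1$ close to $g$, supported in $\overline\Omega_3$, with $\langle g_1,a_1^\sigma\rangle=0$. Then $\{a_1,b\}+g_1-p$ is small and supported in $K$. Apply Lemma~\ref{lem:approx} to $a_1$, $b$, $g_1$ on $\Omega_{7/2}$. We get $a'\in a+\cP^1_K$ and $b'\in\cP^m$ such that $a'-a$ and $e=\{a',b'\}-p\in\cQ^m_K$ are as small as we please. Equation~\eqref{eq:final} then reads $p\circ\Phi_u=\{a',b'-v\}$. Hence
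\[
p=\{a'',b''\},\qquad a''=a'\circ\Phi_u^{-1},\quad b''=(b'-v)\circ\Phi_u^{-1}.
\]

The function $a''$ is close to $a$. So it vanishes nowhere, and $(a'',p)$ satisfies (G1) on $\overline\Omega_5$. Also, $a''=a_0$ outside $\overline\Omega_5$. Let $f\in\cQ^k$. By Lemma~\ref{lem:flow} there is $v'\in\cP^k$ such that $f-H_{a''}v'$ is supported in $\overline\Omega_5$. Part 1) of Lemma~\ref{lem:inverse} and~\eqref{eq:jacobi} now show that $f$ is in the range of $\Lambda_{a'',b''}$.
\end{proof}

\section{Single commutators}\label{sec:one}
It remains to treat the lower order symbols.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The principal symbol $p$ of $P$ is a non-constant element of $\cQ^m$. Let $a$ and $b$ be given by Proposition~\ref{prop:poisson}. Choose $A_0\in\Psi^1(M)$ and $B_0\in\Psi^m(M)$ with principal symbols $a$ and $ib$. Then $P-[A_0,B_0]\in\Psi^{m-1}(M)$.

Suppose that $P-[A_{j-1},B_{j-1}]\in\Psi^{m-j}(M)$ for some $j\geq1$, and let $f$ be its symbol of degree $m-j$. Then $f\in\cQ^{m-j}$, because this remainder has zero residue when $m\in\Z$. So $f=\{\alpha,b\}+\{a,\beta\}$ with $\alpha\in\cP^{1-j}$ and $\beta\in\cP^{m-j}$. Define $A_j$ and $B_j$ by adding to $A_{j-1}$ and $B_{j-1}$ operators with principal symbols $\alpha$ and $i\beta$. The commutator of the two corrections has order $m-2j$, so $P-[A_j,B_j]\in\Psi^{m-j-1}(M)$.

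Summing the corrections asymptotically, we obtain $A$ and $B$ such that $P-[A,B]$ is smoothing. The operator $A$ is elliptic since $a$ vanishes nowhere.
\end{proof}

A nonzero constant symbol occurs only in order $0$, and it can be removed by subtracting a constant. Since the identity has zero residue, we obtain:

\begin{corollary}
An operator $P\in\Psi^\Z(M)$ has zero residue if and only if $P=[A,B]+c+R$, with $A,B\in\Psi^\Z(M)$, $c\in\C$ and $R$ smoothing. In particular, every sum of brackets in the Lie algebra $\Psi^\Z(M)/(\C+\Psi^{-\infty}(M))$ is a single bracket.
\end{corollary}

\begin{remark}
The constants themselves are single commutators. A generic complex function $f$ on $M$ has no critical point, so there is a complex vector field $X$ with $Xf=1$, that is, $[X,f]=1$. We do not know whether the terms $c$ and $R$ can always be absorbed into $[A,B]$, nor whether Theorem~\ref{thm:one} extends to vector bundles. By Theorem~\ref{thm:two}, two commutators suffice in all these cases.
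\end{remark}

\end{document}
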